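# AN ALGORITHM TO FIND A DEHN FILLING OF MINIMAL HEEGAARD GENUS

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Dehn filling can lower the Heegaard genus of a 3-manifold. We show that a filling which lowers it as far as possible can be found algorithmically. Recall that a *link manifold* is a compact connected orientable 3-manifold $X$ whose boundary consists of tori $T_1,\dots,T_k$. A choice $s=(s_1,\dots,s_k)$ of one slope on each torus determines a closed manifold $X(s)$. We allow a finite set $E_i$ of slopes to be excluded on each $T_i$, and we call $X(s)$ *admissible* if $s_i\notin E_i$ for every $i$.

**Theorem 1.1.** *There is an algorithm that, given a link manifold $X$ and finite sets of excluded slopes, constructs a finite list of admissible fillings, one of which has the least Heegaard genus of any admissible filling of $X$.*

There is no hypothesis on the geometry of $X$ or on the number of boundary tori. The 3-sphere and the manifolds of genus one can be recognised [19]. So, by excluding meridians, we obtain the following.

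**Corollary 1.2.** *There is an algorithm to decide whether a link in $S^3$ has a non-trivial surgery that yields $S^3$, and whether it has one that yields a manifold of Heegaard genus at most one. Here, 'non-trivial' may mean either that some slope is not meridional or that no slope is.*

The Heegaard genus $g(Y)$ of a closed orientable 3-manifold $Y$ is computable. It is additive under connected sum by Haken's lemma, and the irreducible case is due to Johannson [10] for Haken manifolds and to Li [12] for the others. Theorem 1.1 and Corollary 1.2 do not use this result, but the remaining statements do.

**Corollary 1.3.** *The least Heegaard genus of an admissible filling of a link manifold is computable.*

When there is one boundary torus, we can determine the genus of every filling at once. Let $\Delta$ denote the geometric intersection number of two slopes. The *line* of a slope $\lambda$ is the set of slopes $s$ with $\Delta(s,\lambda)=1$.

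**Theorem 1.4.** *Let $X$ be an irreducible link manifold whose boundary is one incompressible torus. Then one can compute a finite set $\Lambda$ of slopes, an integer $g_0$ and integers $g_\lambda$ for $\lambda\in\Lambda$, such that, for every $s\notin\Lambda$,*
$$g(X(s))=\min\big(\{g_0\}\cup\{g_\lambda:\lambda\in\Lambda,\ \Delta(s,\lambda)=1\}\big).$$

Morimoto's *h-genus* $h(K)$ of a knot $K$ is the least genus of a Heegaard surface for $S^3$ that contains $K$ [16].

**Corollary 1.5.** *The h-genus of a knot is computable. In particular, one can decide whether a knot is a double torus knot.*

The input to each algorithm is a triangulation or a link diagram, with slopes given as curves in the boundary. We do not estimate running times.

Jaco and Sedgwick [8] showed how to find the fillings of genus at most one when $k=1$. For arbitrary $k$, the existence of a filling of genus zero, with no slopes excluded, is decided by the embeddability algorithm of Matoušek, Sedgwick, Tancer and Wagner [13]. See [25] for a recent bound on the complexity of that problem. The behaviour of Heegaard surfaces under generic filling was analysed by Moriah and Rubinstein [15] and by Rieck and Sedgwick [17], [18]. Futer and Purcell [3] made this effective for hyperbolic manifolds when all the slopes are long. The shape of the formula in Theorem 1.4 comes from these papers, and for hyperbolic $X$ that theorem can be deduced from [3]. However, such results cannot simply be iterated to give Theorem 1.1. A minimising filling may be short on some tori and long on others, and filling along the short slopes may create essential annuli and tori.

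Several of our tools are borrowed. The average length estimate in Section 2 is an idea of Jaco and Rubinstein, used in [7], [8] and [13], and twisting along annuli to shorten a slope is also taken from [7] and [13]. Lemma 2.1 is a version of Hatcher's relation [4], which appears for one boundary torus in [8]. Lemma 3.3 adapts arguments of Casson and Gordon [2] and Scharlemann [20]. We quote the thin position theorem of Taylor and Tomova [23], [24] and the normalisation theorem of Bachman, Derby-Talbot and Sedgwick [1]. What is new is the combination of Propositions 2.2 and 4.1. It shows that, for any genus and any number of tori, some minimising filling has at least one slope in a computable finite set.

## 2. Boundary slopes of normal surfaces

In Sections 2, 3 and 4, $X$ is an irreducible link manifold with non-empty incompressible boundary. By Theorem 5.20 of [6], it has a *0-efficient* triangulation. This has one vertex in each boundary torus and no others, it contains no normal 2-spheres, and its only properly embedded normal discs are the vertex links. We fix such a triangulation.

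In this paper, a *2-normal surface* is a properly embedded surface that meets each tetrahedron in triangles, squares and octagons, with at most one octagon in total. It is specified by its vector of disc counts. There is a finite computable list of connected *fundamental* surfaces such that every 2-normal surface is a normal sum of them (see Chapters 3 and 4 of [14]). Euler characteristic is additive in such a sum. In each tetrahedron, the summands use between them at most one type of square or octagon.

Each $T_i$ consists of two triangles. A system of normal curves in $T_i$ has the same arc counts $(x_1,x_2,x_3)$ in both, and these are $(1,1,1)$ for the inessential curve. We call the image of $(x_1,x_2,x_3)$ in $\mathbb R^3/\mathbb R(1,1,1)$ the *class* of the system, and we fix a norm on this plane.

A slope $r$ has a unique normal representative. Its class $v(r)$ is non-zero, and distinct slopes give distinct rays. The slope with class $-v(r)$ is *complementary* to $r$. A system with $n$ essential curves of slope $r$ has class $n\,v(r)$, however many inessential curves it has. (See [8].) For a 2-normal surface $S$, let $\partial_iS$ be the class of $S\cap T_i$. It is additive under normal sum.

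**Lemma 2.1.** *Let $F$ be a summand of a 2-normal surface $S$, containing no octagon. Suppose that $\partial_jF=0$ for every $j\neq i$. Then $\partial_iS$ and $\partial_iF$ are linearly dependent.*

*Proof.* Consider an oriented triangle, and let $x$ and $y$ be the arc counts of $S$ and $F$ in it, listed in cyclic order. Set
$$\omega=\det\big(x,\ y,\ (1,1,1)\big).$$
This changes sign when the orientation is reversed.

Sum $\omega$ over the four faces of a tetrahedron. The sum is a skew-symmetric bilinear function of the two sets of disc counts. A normal triangle at a vertex pairs trivially with any surface. For its contribution in each of the three faces at that vertex is the difference between the weights of that surface on two edges, and these differences telescope. An octagon has the same arc counts as two squares of different types. So the sum is $4\det(q,q',(1,1,1))$, where $q$ and $q'$ are the square counts of $S$ and $F$, with an octagon counted as two squares. If the tetrahedron contains the octagon, then $q'=0$. Otherwise, $q$ and $q'$ are proportional. In both cases, the sum is zero.

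Now sum over all the tetrahedra. Interior faces cancel, and so $\omega$ sums to zero over the triangles of $\partial X$. The triangles of $T_j$ contribute nothing when $j\ne i$. The two triangles of $T_i$ contribute equally, and so each contributes zero. $\square$

Let $\Lambda_i$ be the finite set consisting of the slopes of the edges of $T_i$, the boundary slopes on $T_i$ of the fundamental surfaces, and the slopes complementary to these.

We say that a 2-normal surface is a *witness of genus at most $g$* if it is connected and orientable, has genus at most $g$, has at least one essential boundary curve, and has at most one inessential boundary curve.

**Proposition 2.2.** *Suppose that $X$ is not $T^2\times I$. Given $g$, one can compute finite sets of slopes $\Lambda_i(g)\supset\Lambda_i$ and a constant $C$ with the following property. Any witness $S$ of genus at most $g$ meets some $T_i$ in essential curves of a slope $r$ such that either*

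(i) *$r\in\Lambda_i(g)$; or*

(ii) *there is a fundamental annulus joining $T_i$ to a different torus, with slope $f$ on $T_i$, such that $0<\Delta(r,f)\le C$.*

*Proof.* Choose the torus $T_i$ that contains the largest number $n$ of essential curves of $\partial S$, and let $r$ be their slope. Then $|\partial S|\le kn+1$, and so $\chi(S)\ge 1-2g-kn$.

Write $S$ as a sum of fundamental surfaces, with repetitions. No summand is a vertex link, since that would be a component of $S$. So, by 0-efficiency, each summand without an octagon has $\chi\le0$. There is at most one other summand, and it has $\chi\le2$. Hence, the number of summands that either have negative Euler characteristic or contain the octagon is at most
$$3-\chi(S)\le(2g+k+2)n.$$
Let $b$ be the sum of their classes on $T_i$. Then $\|b\|\le Bn$, for a computable constant $B$.

The other summands with non-zero class on $T_i$ are annuli and Möbius bands. Since $\partial X$ is incompressible, all their boundary curves are essential. If one of them has its entire boundary in $T_i$, then $r\in\Lambda_i$, by Lemma 2.1. If there are no such summands at all, then $n\,v(r)=b$. So $\|v(r)\|\le B$, and we let $\Lambda_i(g)$ include all slopes that satisfy this inequality.

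In the remaining case, these summands are annuli joining $T_i$ to other tori, and hence are essential. They can be isotoped to be vertical in the Seifert piece of the JSJ decomposition that contains $T_i$ (see [5]). This piece has at least two boundary components and is not $T^2\times I$, and so its fibration is unique. The annuli therefore all have the same slope $f$ on $T_i$, and
$$n\,v(r)=m\,v(f)+b$$
for some $m\geq0$.

Geometric intersection number with $f$ is a continuous, positively homogeneous, piecewise linear function of the class of a curve system. It vanishes at $m\,v(f)$, and it has a computable Lipschitz constant $c_f$. Thus $n\,\Delta(r,f)\le c_fBn$. If $\Delta(r,f)=0$, then $r\in\Lambda_i$. Otherwise (ii) holds, with $C$ the largest of the finitely many numbers $c_fB$. $\square$

With one boundary torus, no bound on the genus is needed. This is the argument of [8].

**Lemma 2.3.** *If $k=1$, the boundary slope of any witness lies in $\Lambda_1$.*

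*Proof.* If some fundamental summand without an octagon has non-zero class, apply Lemma 2.1. Otherwise, the class of the witness equals that of the summand containing the octagon. $\square$

## 3. Generalised Heegaard splittings

A *generalised Heegaard splitting* of a closed orientable 3-manifold $Y$ is a collection of disjoint closed connected surfaces that cut $Y$ into compression bodies. Each surface is either *thick*, and is the positive boundary of the compression bodies on both sides, or *thin*, and lies in the negative boundary of both. The surfaces are transversely oriented so that each compression body is entered through one of $\partial_+$ and $\partial_-$ and left through the other. We require that the resulting directed graph has no directed cycles. The *genus* $g$ of the splitting is defined by
$$2g-2=\sum_{\text{thin}}\chi(F)-\sum_{\text{thick}}\chi(H).$$

Amalgamation converts such a splitting into a Heegaard splitting of genus $g$. See Schultens [22], and Section 3 of Lackenby [11] for the genus formula and for the independence of the choices made. The amalgamated surface can be obtained from any given thick surface by attaching the others to it along small discs, and these discs can avoid any given curve.

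Now let $Y=X(s)$, and let $L=K_1\cup\dots\cup K_k$ be the union of the cores of the filling solid tori. We say that $K_i$ is a *core* of a generalised splitting if, after an isotopy, it lies in one of the compression bodies, and its exterior there is a compression body with the same positive boundary. We say that $K_i$ is *level with slope $\lambda$* if, after an isotopy, it lies in a thick surface that meets $T_i$ in curves of slope $\lambda$. A core can always be isotoped to be level.

**Lemma 3.1.** *Let $Y$ have a generalised splitting of genus $g$, and let $Y'$ be obtained by replacing $s_i$ with $s_i'$.*

(i) *If $K_i$ is a core, then $Y'$ has a generalised splitting of genus $g$ in which the new curve $K_i'$ is a core.*

(ii) *If $K_i$ is level with slope $\lambda$, and $s_i'$ is on the line of $\lambda$, then $Y'$ has a generalised splitting of genus $g$ in which $K_i'$ is level.*

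*Proof.* For (i), any filling of a torus in the negative boundary of a compression body gives a compression body. For (ii), $Y'$ is obtained by cutting along the thick surface and regluing by a power of the Dehn twist about $K_i$. $\square$

Let $H$ be a thick surface transverse to $L$, lying between compression bodies $V$ and $W$, and let $P=H\cap X$. An *sc-disc* is a disc properly embedded in $V$ or $W$, with boundary in $P$, that meets $L$ transversely at most once and is not isotopic into $H$ respecting $L$. A *bridge disc* is a disc of parallelism between an arc of $L\cap V$ or $L\cap W$ and an arc in $H$, which is otherwise disjoint from $L$. The latter arc is its *shadow*.

The surface $H$ is *perturbed* if it has bridge discs on opposite sides that meet in a single point of $L$ and nowhere else. It is *stabilised* if $P$ has compression discs on opposite sides whose boundaries cross once.

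We use the following consequence of the work of Taylor and Tomova.

**Theorem 3.2.** *Suppose that $g(Y)\le g$. Then either $X$ contains a connected orientable essential surface of genus at most $g$ with non-empty boundary, whose slope on each $T_i$ that it meets is $s_i$, or $Y$ has a generalised splitting of genus at most $g$ such that:*

(i) *the thin surfaces are disjoint from $L$, are incompressible in $X$ and are not spheres;*

(ii) *each component of the intersection of $L$ with a compression body is a core or an arc with a bridge disc;*

(iii) *each thick surface has genus at most $g$, is neither perturbed nor stabilised, and does not have disjoint sc-discs on opposite sides.*

To obtain this, put $L$ in bridge position with respect to a minimal genus Heegaard surface, and pass to a locally thin multiple bridge surface, as in [23]. The hypothesis that no sphere meets $L$ exactly once holds because $\partial X$ is incompressible. Thinning increases neither the genus of the splitting (see [24]) nor the largest genus of a component. By Theorem 7.6 of [23], the thin surfaces are essential in $X$ and the thick surfaces satisfy (iii). The two alternatives arise according to whether or not some thin surface meets $L$.

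We also need a 'no nesting' lemma. Write $V^\circ=V\cap X$ and $W^\circ=W\cap X$.

**Lemma 3.3.** *Suppose that $P$ is compressible in $W^\circ$, and that it does not have disjoint compression discs on opposite sides. Let $Z$ be a connected planar surface properly embedded in $W^\circ$, with $\partial Z\subset P$. Suppose that every curve of $\partial Z$, apart from one curve $\gamma$, bounds a disc in $V^\circ$. Then $\gamma$ bounds a disc in $V^\circ$ or in $W^\circ$.*

*Proof.* Call the other curves of $\partial Z$ *inner*. We induct on their number $m$, the case $m=0$ being trivial. We may assume that the inner curves are essential in $P$, for otherwise we cap one off. We may also assume that $Z$ is incompressible, for otherwise we compress it and keep the part containing $\gamma$.

We will use two observations. First, a curve in $P$ that is disjoint from an inner curve and bounds a disc in $W^\circ$ must be inessential, and so bounds a disc in $V^\circ$. Hence, the inductive hypothesis always provides discs in $V^\circ$ below. Second, if two boundary curves of a pair of pants in $P$ bound discs in $V^\circ$, then so does the third.

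Choose a compression disc $D$ for $P$ in $W^\circ$ that minimises $|D\cap Z|$. It meets the inner curves, and so $D\cap Z$ is non-empty. The usual disc surgeries show that $D\cap Z$ consists of arcs that are essential in $Z$. Boundary compress $Z$ along an outermost disc of $D$, and let $\alpha$ be the corresponding arc in $Z$. There are four cases.

If $\alpha$ joins distinct inner curves, their band sum bounds a disc in $V^\circ$, and $m$ has decreased.

If $\alpha$ joins $\gamma$ to an inner curve, their band sum bounds a disc in $V^\circ$ by induction. Hence, so does $\gamma$.

If both ends of $\alpha$ lie on $\gamma$, then $Z$ splits into two surfaces, each with fewer inner curves. The two curves formed from $\gamma$ bound discs in $V^\circ$, by induction. Hence, so does $\gamma$.

Finally, suppose that both ends of $\alpha$ lie on one inner curve. This splits into curves $\beta'$ and $\beta''$, and $Z$ splits into surfaces $Z'\supset\gamma\cup\beta'$ and $Z''\supset\beta''$. Since $\alpha$ is essential, $Z''$ contains at least one of the other inner curves. By induction applied to $Z''$, the curve $\beta''$ bounds a disc in $V^\circ$. Therefore $\beta'$ does too, and we may apply induction to $Z'$. $\square$

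## 4. Constructing a witness

A separating properly embedded surface in $X$, possibly disconnected, is *strongly irreducible* if it has compression discs on both sides, and each such disc on one side meets each on the other. It is *boundary strongly irreducible* if the same holds when boundary compression discs are allowed as well. The following is proved in [1].

**Theorem (Bachman, Derby-Talbot and Sedgwick).** *A strongly irreducible and boundary strongly irreducible surface in $X$ can be isotoped to be normal apart from one exceptional piece. This piece is an octagon, or two normal discs joined by a tube, or two normal discs joined by a band that runs along a triangle of $\partial X$.*

**Proposition 4.1.** *Suppose that $Y=X(s)$ has Heegaard genus at most $g$. Then at least one of the following holds.*

(a) *Some $K_i$ is a core of a generalised splitting of $Y$ of genus at most $g$.*

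(b) *Some $s_i$ is the slope of an edge of $T_i$.*

(c) *There is a witness $S$ of genus at most $g$ with the following property. If $S$ meets $T_i$ in essential curves of slope $r$, then either $r=s_i$, or $K_i$ is level with slope $r$ in a generalised splitting of $Y$ of genus at most $g$.*

*Proof.* Apply Theorem 3.2. An essential surface can be isotoped into normal form, and so the first alternative there gives (c). Consider the second. If no thick surface meets $L$, then (a) holds. So let $H$ be a thick surface that meets $L$, and define $V$, $W$ and $P$ as above.

Note that $H$ is not a twice-punctured sphere, since $X$ would then be a solid torus. So the frontier of a regular neighbourhood of any bridge disc is a compression disc for $P$. In particular, $P$ is compressible on both sides. Since the thin surfaces are incompressible, any compression or boundary compression disc for $P$ in $X$ may be replaced by one in $V^\circ$ or $W^\circ$ that meets $P$ in the same curve or arc.

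**Case 1.** *There is no pair of bridge discs on opposite sides of $H$ whose shadows form a simple closed curve.*

We claim that any compression or boundary compression disc $D$ for $P$ in $V^\circ$ meets any such disc $D'$ in $W^\circ$. Suppose that they are disjoint.

A boundary compression disc meets $\partial X$ in an arc, which lies in an annulus between two curves of $\partial P$. If this arc spans the annulus, the disc extends to a bridge disc. Otherwise, we call the disc *returning*.

Suppose that $D$ is returning. The ends of the arc $\alpha=D\cap P$ divide a curve of $\partial P$ into arcs $\gamma$ and $\gamma'$. Label these so that $\gamma$ and $D\cap\partial X$ bound a disc in $\partial X$. Push the curves $\alpha\cup\gamma$ and $\alpha\cup\gamma'$ into the interior of $P$. The first then bounds a compression disc in $V^\circ$. The second bounds a disc in $V$ that meets $L$ once.

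If $D'$ misses $\gamma$, replace $D$ by the first of these discs.

If instead $D'$ misses $\gamma'$, replace $D$ by the second, provided that it is an sc-disc. If it is not, then $\alpha\cup\gamma'$ cobounds an annulus in $P$ with another curve of $\partial P$, and an arc across this annulus from $\gamma'$ is the shadow of a bridge disc in $V$. The disc $D'$ misses the annulus, and we replace $D$ by this bridge disc.

If $D'$ meets both $\gamma$ and $\gamma'$, then it too is returning. The compression discs formed from $D$ and $D'$ then have boundaries that cross once. This is impossible, since $H$ is not stabilised.

Now treat $D'$ in the same way. We obtain two discs on opposite sides, each an sc-disc or a bridge disc, which are disjoint except possibly at the endpoints of two shadows. If there are no common endpoints, then replacing each bridge disc by its frontier gives disjoint sc-discs. If there is one, $H$ is perturbed. If there are two, the shadows form a simple closed curve. Each possibility is excluded, and the claim is proved.

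The surface $P$ need not separate $X$, and so we enlarge it. Choose the transverse orientation to point from $V$ to $W$. Let $U$ be the union of $V$ and all the compression bodies from which there is a directed path to $V$. Since there are no directed cycles, the frontier of $U\cap X$ in $X$ consists of $P$ and some thin surfaces. The latter are closed and incompressible. So, by the claim, this frontier is strongly irreducible and boundary strongly irreducible, and we may apply the theorem above.

If the exceptional piece is an octagon, the resulting copy of $P$ is the witness required for (c). If it is a tube, compress the tube and take a component with non-empty boundary.

If it is a band, boundary compress the band. This gives a normal surface with one inessential boundary curve, whose other boundary curves have the slopes $s_i$. If there are any other boundary curves, a component containing one of them is the required witness. If there are none, then $\partial P$ is obtained from a vertex-linking curve by attaching a band that joins two corners of a triangle in some $T_i$. So $s_i$ is the slope of the edge between these corners, and (b) holds.

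**Case 2.** *There are bridge discs on opposite sides of $H$ whose shadows form a simple closed curve $c$.*

Their two arcs form a component of $L$, say $K_1$, which is isotopic to $c$ in the complement of $L'=L-K_1$. Thus $K_1$ is level, with some slope $\lambda$. We may assume that the bridge discs lie in $N(c)$. Let $X'$ be the exterior of $c\cup L'$. It is obtained from $X$ by removing a collar of $T_1$, and so it is a copy of $X$.

Let $Q=H\cap X'$, which is a subsurface of $P$. It has two boundary curves of slope $\lambda$, and its other boundary curves have the slopes $s_j$ with $j\neq1$. A curve in $Q$ that bounds a disc in $P$ also bounds a disc in $Q$, because $c$ runs through two punctures.

If $Q$ is compressible in $X'$, name the sides so that it is compressible in $V$. Compress it into $V$ as far as possible, along a collection $\mathcal D$ of disjoint discs, giving a surface $Q_1$. If $Q$ is incompressible, let $Q_1=Q$.

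We claim that $Q_1$ is incompressible in $X'$. We may assume that $\mathcal D$ is non-empty. Suppose that $Q_1$ has a compression disc. It lies on the $W$ side, and we may make it disjoint from the thin surfaces. We may also arrange that its boundary $\gamma$ lies in $Q$, and that it meets $V$ in parallel copies of discs of $\mathcal D$. Its intersection with $W$ is then a planar surface as in Lemma 3.3.

The curve $\gamma$ is essential in $P$ and disjoint from $\mathcal D$, and so it does not bound a disc in $W^\circ$. Hence, it bounds a disc in $V^\circ$. Innermost curve surgeries make this disc disjoint from the bridge disc and from $\mathcal D$. So $Q_1$ is compressible on the $V$ side, contrary to its construction. This proves the claim.

Let $R$ be a component of $Q_1$ that meets $T_1$. An incompressible surface with non-empty boundary in $X'$ is either essential or a boundary parallel annulus. If $R$ is essential, we normalise it and obtain (c).

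Suppose that $R$ is a boundary parallel annulus. It cuts off a solid torus $J$ from $X'$. No thin surface lies in $J$. Any other component of $Q_1$ in $J$ is closed and incompressible, and so is a sphere. The region on the $W$ side of $Q_1$, which is $W\cap X'$ with 2-handles attached along $\mathcal D$, is connected.

If $J$ lies on the $V$ side of $R$, it therefore contains no other component of $Q_1$, and so lies in $V$. A meridian disc of $J$ extends to a disc in $V$ whose boundary crosses $c$ once. Thus $K_1$ is a core of $V$, and (a) holds.

If $J$ lies on the $W$ side, it contains $W\cap X'$. Then $W$ is a handlebody disjoint from $L'$, and $J$ is obtained from $W\cap X'$ by attaching 2-handles and 3-handles. So $H$ is a Heegaard surface for a regular neighbourhood of $J\cup N(c)$, which is a solid torus with core $c$. Heegaard splittings of a solid torus are standard [21]. Therefore $K_1$ is a core of $W$, and again (a) holds. $\square$

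## 5. The algorithms

We first describe the algorithm of Theorem 1.1. It is recursive in the number $k$ of boundary tori. When $k=0$, it returns $X$.

**Step 1.** *Dealing with the special cases.*

Decompose $X$ into prime summands [9]. A filling of $X$ is a connected sum of fillings of the summands, and these can be chosen independently. Since Heegaard genus is additive, it suffices to treat each summand separately and then combine the lists.

So assume that $X$ is prime and has non-empty boundary. If it is a solid torus or $T^2\times I$, which can be recognised [14], return an admissible filling that gives $S^3$. Otherwise, $X$ is irreducible with incompressible boundary, and we construct a 0-efficient triangulation. To keep track of the slopes, one may find this by searching through sequences of Pachner moves, since 0-efficiency can be tested [6].

**Step 2.** *Bounding the genus.*

Triangulate any one admissible filling. If it has $t$ tetrahedra, it has Heegaard genus at most $g=t+1$.

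**Step 3.** *Listing the candidate slopes.*

For each $i$, form a finite set $\Lambda_i'$ of slopes on $T_i$, as follows. Start with the set $\Lambda_i(g)$ of Proposition 2.2. Then consider each fundamental annulus $A$ that joins $T_i$ to a different torus $T_j$ and has essential boundary. Let $f$ be its slope on $T_i$. The slopes $r$ with $0<\Delta(r,f)\le C$ form finitely many infinite orbits under Dehn twisting along $f$. Add $|E_i|+|E_j|+1$ slopes from each orbit.

Now let $\Sigma_i$ consist of the following slopes:

- those in $\Lambda_i'-E_i$;
- for each $\lambda\in\Lambda_i'$, one slope on the line of $\lambda$ that is not in $E_i$;
- one arbitrary slope that is not in $E_i$.

We claim that some admissible filling of least genus has $s_i\in\Sigma_i$ for at least one $i$. Let $X(s)$ be any admissible filling of least genus $g^*\le g$, and apply Proposition 4.1 with $g^*$ in place of $g$.

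In case (a), Lemma 3.1 allows us to replace $s_i$ by any slope in $\Sigma_i$ without increasing the genus. In case (b), $s_i$ is already in $\Sigma_i$.

In case (c), apply Proposition 2.2 to the witness, giving a torus $T_i$ and a slope $r$. Suppose that $r\notin\Lambda_i(g)$, and let $A$ be the annulus that the proposition provides, joining $T_i$ to $T_j$. The Dehn twist $\tau$ along $A$ is a homeomorphism of $X$. It acts on $T_i$ and on $T_j$ by a Dehn twist along the curve of $\partial A$, and it fixes the other tori. The filling $X(\tau^m s)$ is homeomorphic to $X(s)$, by a homeomorphism that respects the cores.

By construction, there are at least $|E_i|+|E_j|+1$ integers $m$ with $\tau^m r\in\Lambda_i'$. The slopes $\tau^m s_j$ are either all equal to $s_j$ or pairwise distinct, and the same is true of the slopes $\tau^m s_i$. So at most $|E_i|+|E_j|$ values of $m$ give an inadmissible filling. After applying a suitable power of $\tau$, we may therefore assume in all cases that $r\in\Lambda_i'$ and that $X(s)$ is admissible.

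If $r=s_i$, then $s_i\in\Sigma_i$. Otherwise, $K_i$ is level with slope $r$ in a generalised splitting of genus at most $g^*$. By Lemma 3.1, we may replace $s_i$ by the chosen slope on the line of $r$. This proves the claim.

**Step 4.** *Recursion.*

For each $i$ and each slope in $\Sigma_i$, fill $T_i$ along that slope. The result is a link manifold with $k-1$ boundary tori, on which we keep the same excluded slopes. Apply the algorithm to each of these finitely many manifolds, and return the union of the lists. By the claim in Step 3, this union contains an admissible filling of least genus.

This proves Theorem 1.1. For Corollary 1.2, apply it with the meridian excluded on every component, or on each single component in turn, and test each manifold in the list. For Corollary 1.3, compute the genus of each manifold in the list. $\square$

We now turn to the case of one boundary torus.

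*Proof of Theorem 1.4.* Let $\Lambda$ be the set $\Lambda_1$ of Section 2. Let $g_0$ be the largest genus of any filling of $X$, which is at most the Heegaard genus of $X$. For $\lambda\in\Lambda$, let $g_\lambda\le g_0$ be the largest genus of a filling along a slope on the line of $\lambda$. Then $g(X(s))$ is at most the minimum in the statement of the theorem.

For the reverse inequality, let $s\notin\Lambda$, and apply Proposition 4.1 with $g=g(X(s))$. Case (b) does not arise. In case (a), Lemma 3.1 gives $g_0\le g(X(s))$. In case (c), the slope $\lambda$ of the witness lies in $\Lambda$, by Lemma 2.3, and so $\lambda\ne s$. Hence $K_1$ is level with slope $\lambda$. Thus $\Delta(s,\lambda)=1$, and Lemma 3.1 gives $g_\lambda\le g(X(s))$. This establishes the formula.

Each line is infinite, and distinct lines have at most two slopes in common. So we can find a slope outside $\Lambda$ that lies on the line of no element of $\Lambda$. Call such a slope *generic*. Its filling has genus $g_0$. Similarly, for each $\lambda\in\Lambda$, we can find a slope $s_\lambda\notin\Lambda$ that lies on the line of $\lambda$ and on the line of no other element of $\Lambda$. Its filling has genus $g_\lambda$. Computing the genera of these finitely many closed manifolds completes the proof. $\square$

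*Proof of Corollary 1.5.* The unknot can be recognised, and so let $K$ be a non-trivial knot, with exterior $X$ and meridian $\mu$. We show that
$$h(K)=\min\big(\{g_0\}\cup\{g_\lambda:\lambda\in\Lambda,\ \Delta(\mu,\lambda)=1\}\big).$$

Suppose that $K$ lies in a Heegaard surface of genus $h$, with slope $\lambda$. Then $\Delta(\mu,\lambda)=1$, and every filling on the line of $\lambda$ has genus at most $h$. If $\lambda\in\Lambda$, this gives $g_\lambda\le h$. If not, the line of $\lambda$ contains a generic slope, and so $g_0\le h$.

Conversely, apply Proposition 4.1 to a generic filling. Only case (a) is possible. By Lemma 3.1, $K$ is a core of a generalised splitting of $S^3$ of genus at most $g_0$, and so can be made level in it.

Now let $\lambda\in\Lambda$ satisfy $\Delta(\mu,\lambda)=1$, and apply Proposition 4.1 to $X(s_\lambda)$. The filling core is either a core of a generalised splitting of genus at most $g_\lambda$, or is level in one with slope $\lambda$. By Lemma 3.1, $K$ is level in a generalised splitting of $S^3$ of genus at most $g_\lambda$.

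In each case, amalgamating while keeping $K$ in the surface gives a Heegaard surface that contains $K$. Hence $h(K)\le g_0$ and $h(K)\le g_\lambda$, as required. $\square$

## References

1. D. Bachman, R. Derby-Talbot, E. Sedgwick, *Almost normal surfaces with boundary.* Geometry and topology down under, Contemp. Math. 597 (2013) 177–194.
2. A. Casson, C. McA. Gordon, *Reducing Heegaard splittings.* Topology Appl. 27 (1987) 275–283.
3. D. Futer, J. Purcell, *Heegaard structure of Dehn filled manifolds.* Comm. Anal. Geom. 21 (2013).
4. A. Hatcher, *On the boundary curves of incompressible surfaces.* Pacific J. Math. 99 (1982) 373–377.
5. W. Jaco, *Lectures on three-manifold topology.* CBMS Regional Conference Series 43, Amer. Math. Soc. (1980).
6. W. Jaco, J. H. Rubinstein, *0-efficient triangulations of 3-manifolds.* J. Differential Geom. 65 (2003) 61–168.
7. W. Jaco, J. H. Rubinstein, E. Sedgwick, *Finding planar surfaces in knot- and link-manifolds.* J. Knot Theory Ramifications 18 (2009) 397–446.
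8. W. Jaco, E. Sedgwick, *Decision problems in the space of Dehn fillings.* Topology 42 (2003) 845–906.
9. W. Jaco, J. Tollefson, *Algorithms for the complete decomposition of a closed 3-manifold.* Illinois J. Math. 39 (1995) 358–406.
10. K. Johannson, *Topology and combinatorics of 3-manifolds.* Lecture Notes in Mathematics 1599, Springer-Verlag (1995).
11. M. Lackenby, *An algorithm to determine the Heegaard genus of simple 3-manifolds.* Algebr. Geom. Topol. 8 (2008) 911–934.
12. T. Li, *An algorithm to determine the Heegaard genus of a 3-manifold.* Geom. Topol. 15 (2011) 1029–1106.
13. J. Matoušek, E. Sedgwick, M. Tancer, U. Wagner, *Embeddability in the 3-sphere is decidable.* J. ACM 65 (2018), Article 5.
14. S. Matveev, *Algorithmic topology and classification of 3-manifolds.* Springer-Verlag (2003).
15. Y. Moriah, J. H. Rubinstein, *Heegaard structures of negatively curved 3-manifolds.* Comm. Anal. Geom. 5 (1997) 375–412.
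16. K. Morimoto, *On the additivity of h-genus of knots.* Osaka J. Math. 31 (1994) 137–145.
17. Y. Rieck, E. Sedgwick, *Finiteness results for Heegaard surfaces in surgered manifolds.* Comm. Anal. Geom. 9 (2001) 351–367.
18. Y. Rieck, E. Sedgwick, *Persistence of Heegaard structures under Dehn filling.* Topology Appl. 109 (2001) 41–53.
19. J. H. Rubinstein, *Polyhedral minimal surfaces, Heegaard splittings and decision problems for 3-dimensional manifolds.* AMS/IP Stud. Adv. Math. 2.1 (1997) 1–20.
20. M. Scharlemann, *Local detection of strongly irreducible Heegaard splittings.* Topology Appl. 90 (1998) 135–147.
21. M. Scharlemann, A. Thompson, *Heegaard splittings of (surface) × I are standard.* Math. Ann. 295 (1993) 549–564.
22. J. Schultens, *The classification of Heegaard splittings for (compact orientable surface) × S¹.* Proc. London Math. Soc. 67 (1993) 425–448.
23. S. Taylor, M. Tomova, *Thin position for knots, links, and graphs in 3-manifolds.* Algebr. Geom. Topol. 18 (2018) 1361–1409.
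24. S. Taylor, M. Tomova, *Additive invariants for knots, links and graphs in 3-manifolds.* Geom. Topol. 22 (2018) 3235–3286.
25. *Recognition of link complements in doubly exponential time.* Preprint, arXiv:2612.35390.
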